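\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\R}{{\bf R}}
\newcommand{\T}{{\bf T}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{{\bf The optimal time of Arnold diffusion\\ in three time scale systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study Arnold diffusion along the slow directions of an isochronous Hamiltonian system with three time scales, with frequencies $(\e^{-1/2},\e^a\beta)$ and coupling $\mu$. We prove that the shortest diffusion time is of order $\mu^{-1}\ln(1/\mu\e)$. No Diophantine condition and no relation between $\mu$ and $\e$ are needed. When $\mu$ is a power of $\e$ and $\beta$ is nonresonant, we also find the exact asymptotic value of this time.

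\section{Introduction}

Berti and Bolle proved in \cite{BB} that the slow actions of a three time scale system can drift in polynomial time, although the determinant of the splitting is exponentially small. Our purpose is to determine the shortest time in which this drift can occur.

The Hamiltonian is
\begin{equation}\label{ham}
{\cal H}_\mu=\frac{I_1}{\sqrt\e}+\e^a\beta\cdot I_2+\frac{p^2}{2}+(\cos q-1)(1+\mu f(\vphi)),
\end{equation}
with $n\ge3$, $a>0$, angles $\vphi=(\vphi_1,x)\in\T\times\T^{n-1}$, $q\in\T$, and actions $(I_1,I_2)\in\R\times\R^{n-1}$, $p\in\R$. We write $\nu=\e^a$ and $\om=(\e^{-1/2},\nu\beta)$. We take $|\beta|=1$; any other nonzero length multiplies $\nu$ by a constant and affects none of the arguments.

The tori ${\cal T}_{I_0}=\{I=I_0,\ q=p=0\}$ are invariant. As in \cite{BB}, we look for heteroclinic orbits from ${\cal T}_{I_0}$ to ${\cal T}_{I_0'}$ with $I_0'-I_0=(0,v)$, $v\neq0$. Conservation of energy forces $v\in\beta^\perp$. We call $T(v)$ the infimum of the diffusion times of these orbits (section 2 gives the precise definition).

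The main result of \cite{BB}, its theorem 4.2, concerns
\begin{equation}\label{cos}
f(\vphi)=\sum_{j=1}^n\cos\vphi_j .
\end{equation}
It assumes that $\om$ is $(\gamma_\e,\tau)$-Diophantine and that $\e$, $\mu\e^{-3/2}$ and $\mu\e^{-2a-1}$ are small, and it gives
\begin{equation}\label{old}
T(v)\le C\frac{|v|}{\mu\,\e^{a+1/2}}\max\Big\{\frac{1}{\gamma_\e\,\e^{(a+1/2)\tau}},\,|\ln\mu|\Big\}.
\end{equation}

Three time scale systems go back to \cite{CG}; for their splitting see \cite{GGM}, \cite{BB2}, \cite{Pr} and \cite{Gu}. Sharp diffusion times are known for a priori unstable systems, whose frequencies do not depend on a small parameter. There the time $O(\mu^{-1}|\ln\mu|)$ was reached in \cite{BB2} for isochronous Diophantine systems, and in \cite{BBB}, \cite{Tr}, \cite{DT} for non-isochronous ones. Its optimality up to a constant factor was proved in \cite{BBB}, and explicit constants along particular paths were computed in \cite{DS}. These results are not uniform in the frequencies, and we know of no earlier improvement of (\ref{old}).

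We prove two results for the perturbation (\ref{cos}). The first one, {\it theorem \ref{main}}, states that
\begin{equation}\label{new1}
\frac1C\,\frac{|v|}{\mu}\ln\frac1{\mu\e}\ \le\ T(v)\ \le\ C\,\frac{|v|}{\mu}\ln\frac1{\mu\e}
\end{equation}
for all small $\e$, {\it every} $\beta$, {\it every} $0<\mu\le\mu_*$, and $C\mu\le|v|\le R$. Here $R>0$ and $\mu_*<1/n$ are arbitrary fixed numbers. The bound $1/n$ is the value of $\mu$ at which $1+\mu f$ ceases to be positive. For a generic smooth $f$ the same estimates hold, with an additional term $C\e^{-a}$ in the upper bound (theorems \ref{shadow} and \ref{stab}).

The second one, {\it theorem \ref{asym}}, gives the constant. If $\mu=\e^b$ and $\e\to0$, then
\begin{equation}\label{new2}
T(v)\sim\frac{|v|_\infty}{4\mu}\ln\frac{\mu}{\e^{2a}}\quad(0<b<a),\qquad
T(v)\sim\frac{\|v\|_\beta}{4\mu}\ln\frac1\mu\quad(b\ge a).
\end{equation}
The first formula holds for every $\beta$. In the second $\beta$ is nonresonant, and $\|\cdot\|_\beta$ is the norm defined in (\ref{norm}), which depends only on $\beta$. The second formula covers all the powers $\mu=\e^b$ and all the vectors $\beta$ allowed in \cite{BB}. We do not consider drift of $I_1$, nor non-isochronous systems.

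There are three reasons for the gain over (\ref{old}). ($i$) The orbits of \cite{BB} make one turn of the pendulum each time the slow angles visit a favourable region. A visit lasts a time of order $1/\nu$, and we fill it with a cluster of turns at logarithmic distance from one another. ($ii$) Since $I_1$ has the same value on both tori, the action functional is periodic in the fast phase. We let this phase range over the whole circle, so the exponentially small splitting is never needed. ($iii$) We may start the slow angles in the favourable region. We then need only their returns to it, which the pigeonhole principle provides for every $\beta$.

Several of our tools come from earlier work. Constrained minimization was applied to Arnold diffusion in \cite{Be}, and the reduction to broken solutions in section 7 is that of \cite{BB2}, \cite{BB}. Clusters of transitions in slowly varying second order equations were constructed in \cite{NT} and \cite{FMT}; see also \cite[\S6.3]{BT}. Recurrence replaces arithmetic conditions in \cite{GL}, for a different problem. The principle behind the lower bound, that turns near the separatrix take logarithmic time while averaging applies away from it, is that of \cite{BBB}.

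Section 2 collects some elementary estimates. In section 3 we state our condition on $f$, and in sections 4 and 5 we prove the two halves of (\ref{new1}). Sections 6 and 7 contain the proof of (\ref{new2}).

The letters $c,C,c_i,C_i$ denote positive constants independent of $\e$ and $\mu$. In sections 2--5 they are also independent of $\beta$ and $v$.

\section{Preliminaries}

Let $f\in C^\infty(\T^n)$, and let $f_0(x)$ be its mean over $\vphi_1$. We fix $\mu_*\in(0,1)$ with $w_0:=1-\mu_*\max|f|>0$ and assume $0<\mu\le\mu_*$. Put $V(q)=1-\cos q$ and $|q|_*=\dist(q,2\pi\Z)$. The angles evolve as $\vphi=\om t+A$, so that $x(t)=A_2+\nu\beta t$. The other equations are $p=\dot q$ and
\begin{equation}\label{pend}
\ddot q=w(t)\sin q,\qquad \dot I=\mu V(q)\nabla f(\om t+A),\qquad w(t):=1+\mu f(\om t+A)\in[w_0,2].
\end{equation}
The first one is the Euler--Lagrange equation of
$$
\cA(q)=\cA_A(q)=\int_\R\Big(\frac{\dot q^2}{2}+w(t)V(q)\Big)dt .
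$$
If $q$ is a solution homoclinic to $0$ mod $2\pi$, the total change of $I$ is $\partial_A\cA_A(q)$, and it is orthogonal to $\om$. Hence $q$ gives an orbit from ${\cal T}_{I_0}$ to ${\cal T}_{I_0+(0,v)}$ as soon as
\begin{equation}\label{crit}
\partial_{A_1}\cA_A(q)=0,\qquad \Pi\,\partial_{A_2}\cA_A(q)=v,
\end{equation}
where $\Pi$ is the orthogonal projection onto $\beta^\perp$.

The {\it transit interval} of a heteroclinic orbit is the smallest closed interval outside which $|q|_*\le1$. Its length $T_d$ is the {\it diffusion time}, and $T(v)$ is the infimum of $T_d$ over the orbits from ${\cal T}_{I_0}$ to ${\cal T}_{I_0+(0,v)}$. By the next lemma, such an orbit connects the $\eta$-neighbourhoods of the two tori in a time at most $T_d+O(|\ln\eta|)$.

\begin{lemma}\label{decay}
Let $z:[t_1,t_2]\to[0,1]$ be continuous, with $\ddot z=w\sin z$ at the interior points where $z>0$. Then
$$
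z(t)\le e^{-\lambda(t-t_1)}+e^{-\lambda(t_2-t)},\qquad \lambda^2=w_0\sin1 .
$$
If $z=|q|_*$ for a solution $q$ and $t_2-t_1\ge1$, then $|\dot q|$ satisfies the same bound up to a constant factor.
\end{lemma}

\begin{proof}
We have $\ddot z\ge\lambda^2z$ where $z>0$, so the difference of the two sides has no positive maximum. The bound on $\dot q$ follows by interpolation.
\end{proof}

\begin{lemma}\label{fast}
For every absolutely continuous function $Y$,
$$
\Big|\int_{t_1}^{t_2}(f-f_0)(\om t+A)\,Y\,dt\Big|\le C\sqrt\e\Big(|Y(t_1)|+|Y(t_2)|+\int_{t_1}^{t_2}(|Y|+|\dot Y|)\,dt\Big).
$$
\end{lemma}

\begin{proof}
Write $f-f_0=\partial_{\vphi_1}\chi=\sqrt\e\,(\frac{d}{dt}\chi-\nu\beta\cdot\partial_x\chi)$ with $\chi\in C^\infty(\T^n)$, and integrate by parts.
\end{proof}

We shall also use a consequence of the inequality $|u(t)-u(t')|^2\le|t-t'|\int\dot u^2$. If a unit interval $J$ contains a point where $|u|_*\ge1$, then
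\begin{equation}\label{holder}
\int_J\dot u^2\le B\quad\Longrightarrow\quad\int_JV(u)\ge c(B)>0 .
\end{equation}
In particular the action of $u$ on $J$ is at least $c$.

The last lemma relates the speed of the drift to the energy of the pendulum.

\begin{lemma}\label{count}
Let $q$ solve (\ref{pend}) on a compact interval $J$. Let $K=w_1(t)p^2/2-w_2(t)V(q)$ be continuous, with $c\le w_1,w_2\le C$, and assume $|K|\le h$. Then, as $h\to0$:
\begin{itemize}
\item[$(i)$] $\int_JV\le C(1+|J|/|\ln h|)$;
\item[$(ii)$] if $w_1,w_2\to1$ uniformly, then $\int_JV\le(4+o(1))|J|/|\ln h|+O(1)$;
\item[$(iii)$] if moreover $|K|\ge ch$, then $(ii)$ is an equality.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell=|\ln h|$. On the set $\{V>h\ell\}$ we have $p^2=2(w_2/w_1)V(1+o(1))$. So $q$ is monotone on each component of this set. Each component, except at most two at the ends of $J$, is a full turn, which starts and ends at $|q|_*\sim\sqrt{2h\ell}$. Over a full turn
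$$
\int\frac{|dq|}{\sqrt{2V}}=(1+o(1))\,\ell,\qquad\int\frac{V\,|dq|}{\sqrt{2V}}=4+o(1).
$$
The set $\{V\le h\ell\}$ contributes at most $h\ell|J|=o(|J|/\ell)$ to $\int_JV$. This proves $(i)$ and $(ii)$.

For $(iii)$ it suffices to show that the components of $\{V\le h\ell\}$ have length $O(\sqrt\ell)$. On them $|q|_*+|p|\le C\sqrt{h\ell}$. If $K>0$ then $|\dot q|\ge c\sqrt h$. If $K<0$ then $V\ge ch$, so $|\dot p|\ge c\sqrt h$. The claim follows in both cases.
\end{proof}

\section{The splitting condition}

Our condition involves only the slow angles.

\begin{condition}\label{cond}
The set where $f_0$ attains its minimum has an isolated point.
\end{condition}

It holds for the perturbation (\ref{cos}), and whenever $f_0$ is a Morse function. In this section and the next we translate $x$ so that the isolated point is $0$. We set
$$
F=f_0-\min f_0,\qquad \lambda_\mu=\sqrt{1+\mu\min f_0},\qquad\delta_\e=\nu+\sqrt\e .
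$$
A {\it kink} is a function $u:\R\to[0,2\pi]$ of finite action with $u(-\infty)=0$ and $u(+\infty)=2\pi$. The next lemma measures how the action of a kink depends on its position. It takes the place of the Poincar\'e--Melnikov approximation and does not require $\mu$ to be small.

\begin{lemma}\label{kink}
There are $c_1,C_1>0$ with the following properties.
\begin{itemize}
\item[$(i)$] If $u$ is a kink and $|u(t_0)|_*\ge1$, then $\cA(u)\ge8\lambda_\mu+\mu\big(c_1F(x(t_0))-C_1\delta_\e\big)$.
\item[$(ii)$] For $L\ge4$ there is a smooth kink $U$, equal to $0$ for $t\le-L/2$ and to $2\pi$ for $t\ge L/2$, with $|\ddot U|\le C$ and $U(-t)+2\pi-U(t)\le Ce^{-ct}$ for $t\ge0$, such that for all $A$ and $t_0$
$$
\cA(U(\cdot-t_0))\le8\lambda_\mu+C_1\mu\big(F(x(t_0))+\delta_\e\big)+Ce^{-cL}.
$$
\end{itemize}
\end{lemma}

\begin{proof}
We have
$$
\cA(u)=\int\Big(\frac{\dot u^2}2+\lambda_\mu^2V(u)\Big)+\mu\int F(x(t))V(u)+\mu\int(f-f_0)V(u).
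$$
The first integral is at least $\lambda_\mu\int\sqrt{2V(u)}\,|\dot u|\ge8\lambda_\mu$. Equality holds for $u=q_0(\lambda_\mu t)$, where $q_0(t)=4\arctan e^t$. By lemma \ref{fast} the last term is $O(\mu\sqrt\e\,\cA(u))$.

In $(i)$ we may assume $\cA(u)\le C$, since the right hand side is bounded. We then apply (\ref{holder}) near $t_0$, using $F\ge0$ and $|F(x(t))-F(x(t_0))|\le C\nu|t-t_0|$. For $(ii)$ we cut off the tails of $q_0(\lambda_\mu t)$ on $L/2-1\le|t|\le L/2$ and use the same bound on $F$.
\end{proof}

\section{The shadowing theorem}

\begin{theorem}\label{shadow}
Assume condition \ref{cond}. There are $\e_0,C>0$, depending only on $f$, $a$ and $\mu_*$, such that for all $\e\le\e_0$, $0<\mu\le\mu_*$, $|\beta|=1$ and $v\in\beta^\perp\setminus\{0\}$ there is a heteroclinic orbit from ${\cal T}_{I_0}$ to ${\cal T}_{I_0+(0,v)}$, and
\begin{equation}\label{up1}
T(v)\le C\Big(1+\frac{|v|}\mu\Big)|\ln\mu|+C\e^{-a}.
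\end{equation}
For the perturbation (\ref{cos}) we also have
\begin{equation}\label{up2}
T(v)\le C\Big(1+\frac{|v|}\mu\Big)\ln\frac1{\mu\e}.
\end{equation}
\end{theorem}

\begin{remark}
The orbit makes about $|v|/\mu$ turns, each in logarithmic time. The term $\e^{-a}$ is the duration of a single visit of $x(t)$ near the minimum of $f_0$.
\end{remark}

\begin{proof}
{\it Step 1: the minimization problem.}
Fix $r\le1/3$ such that $F>0$ for $0<|x|\le3r$. Put
$$
F_-(s)=\min_{s\le|x|\le3r}F,\qquad F_+(s)=\max_{|x|\le s}F .
$$
Choose successively positive numbers $\rho<r/4$, $\sigma<\rho/2$ and $\gamma$ such that
\begin{equation}\label{margins}
c_1F_-(r/2)\ge C_1F_+(3\rho)+4\gamma,\qquad c_1F_-(\rho/2)\ge C_1F_+(2\sigma)+4\gamma .
\end{equation}
We take $\e$ so small that $2C_1\delta_\e\le\gamma$. We take $L=C|\ln\mu|\geq 4$, with $C$ so large that each error term $Ce^{-cL}$ or $CLe^{-cL}$ below is at most $\gamma\mu$. Let $N,M\ge1$ be integers with
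$$
N\le N_*:=1+\Big\lfloor\frac{c_2}{\nu L}\Big\rfloor,\qquad NM\ge k_*:=1+\Big\lfloor\frac{\rho|v|}{\gamma\mu}\Big\rfloor,
$$
where $c_2\le\sigma$ will be fixed in step 4.

Let $\Delta=2r/\nu+2L$, and cover $\T^{n-1}$ by $C$ sets of diameter at most $\sigma$. One of these sets contains $i\Delta\nu\beta$ for $M$ integers $i\in[0,CM]$. Subtracting the smallest of them, we obtain multiples $0=t_1<\dots<t_M\le CM\Delta$ of $\Delta$ with $\dist(\nu\beta t_j,2\pi\Z^{n-1})\le\sigma$. Define the windows
$$
W_j=[\tau_j^-,\tau_j^+]=[t_j-r/\nu,\ t_j+r/\nu].
$$
They are at least $2L$ apart. We call $\{|t-t_j|\le\sigma/\nu\}$ the core of $W_j$.

We minimize $\cA_A(q)-v\cdot y$ over all $A=(A_1,y)$ with $A_1\in\T$, $y\in\beta^\perp$, $|y|\le\rho$, and all $q\in H^1_{\rm loc}(\R)$ satisfying
\begin{equation}\label{constr}
q(\tau_j^-)\le2\pi N(j-1)+1,\qquad q(\tau_j^+)\ge2\pi Nj-1,\qquad j=1,\dots,M.
\end{equation}
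For small $\e$ the function
$$
q^{\rm test}=\sum_{j=1}^M\sum_{i=0}^{N-1}U(\cdot-t_j-iL)
$$
is admissible, and its kinks are centred in the cores. Every admissible $q$ takes the value $\pi$ in $W_1$. Hence a minimizer $(q,A)$ exists, by local weak compactness and lower semicontinuity. It solves (\ref{pend}) except possibly at the times where a constraint (\ref{constr}) is an equality.

\smallskip
{\it Step 2: decomposition into kinks.}
Truncating $q$ at $0$ and $2\pi NM$ preserves (\ref{constr}), and it lowers the action unless $q$ is unchanged. So $0\le q\le2\pi NM$.

Next put $\bar q=2\pi N(j-1)$, and replace $q(t)$ by $\bar q+\min\{1,|q(t)|_*\}$ wherever $t\le\tau_j^-$ and $q(t)>\bar q$. This preserves (\ref{constr}) and increases neither $|\dot q|$ nor $V(q)$. It lowers the action if $q$ exceeds $\bar q+1$ before $\tau_j^-$. With the symmetric argument we get
\begin{equation}\label{half}
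q\le2\pi N(j-1)+1\ \text{ on }(-\infty,\tau_j^-],\qquad q\ge2\pi Nj-1\ \text{ on }[\tau_j^+,+\infty).
\end{equation}
Since the action is finite, $q(-\infty)=0$ and $q(+\infty)=2\pi NM$. Therefore the functions
$$
u_k=\min\{2\pi,\max\{0,q-2\pi(k-1)\}\},\qquad k=1,\dots,NM,
$$
are kinks, and $\cA(q)=\sum_k\cA(u_k)$. If $N(j-1)<k\le Nj$, then $u_k$ takes the value $\pi$ in $W_j$, and $|u_k|_*\le1$ outside $W_j$.

Compare $q$ on $W_j$ with a piecewise linear function having the same end values, which makes $N$ turns in time $N$ and is otherwise at rest at a multiple of $2\pi$, apart from a unit interval at each end. This shows that the action of $q$ on $W_j$ is at most $CN$. By (\ref{holder}),
\begin{equation}\label{cover}
\{t\in W_j:|q(t)|_*\ge1\}\ \text{ is covered by at most $C_2N$ unit intervals,}
\end{equation}
where $C_2$ does not depend on $c_2$.

\smallskip
{\it Step 3: $|y|<\rho$.}
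Suppose $|y|=\rho$. Since $y\perp\beta$, on all the windows $\rho/2\le|x(t)|\le3r$ modulo $2\pi\Z^{n-1}$. By lemma \ref{kink}-$(i)$ the minimum is at least
$$
NM\big(8\lambda_\mu+\mu c_1F_-(\rho/2)-\mu C_1\delta_\e\big)-\rho|v| .
$$
On the other hand, $q^{\rm test}$ with $y=0$ gives at most $NM\big(8\lambda_\mu+\mu(C_1F_+(2\sigma)+C_1\delta_\e+\gamma)\big)$. By (\ref{margins}) the first quantity exceeds the second by at least $2\gamma\mu NM-\rho|v|>0$, a contradiction.

\smallskip
{\it Step 4: the inequalities (\ref{constr}) are strict.}
Suppose that equality holds at an end of $W_j$. Then $|u_k|_*=1$ at that end, for $k=N(j-1)+1$ or $k=Nj$. Hence
\begin{equation}\label{costly}
\cA(u_k)\ge8\lambda_\mu+\mu\big(c_1F_-(r/2)-C_1\delta_\e\big).
\end{equation}
We remove this kink and insert a cheaper one in the core. Let $P=q-u_k$ and $z=|P|_*$. Then $\cA(P)=\cA(q)-\cA(u_k)$. Moreover $z=0$ where $2\pi(k-1)\le q\le2\pi k$, and $z=|q|_*$ elsewhere.

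We claim that lemma \ref{decay} applies to $z$ on an interval $J=[t_*-L,t_*+L]$ with $t_*$ in the core of $W_j$.
\begin{itemize}
\item If $N\ge2$, the core has length $2\sigma/\nu\ge\sigma NL/c_2$. We fix $c_2$ so small that this exceeds $C_2N(2L+1)+2L$. By (\ref{cover}) the core then contains such an interval $J$ on which $|q|_*<1$.
\item If $N=1$, we take $t_*=t_j$. Then $J$ meets no other window, so $z\le1$ on $J$. At an end of $W_j$ where (\ref{constr}) is an equality we have $z=0$. Thus $q$ solves (\ref{pend}) near every point of $J$ where $z>0$.
\end{itemize}
It follows that $z\le Ce^{-cL}$ for $|t-t_*|\le L/2$.

Put $\hat q=P+U(\cdot-t_*)$. The inequalities
$$
\min\{q,2\pi(k-1)\}\le P\le q\le P+2\pi\le\max\{q,2\pi k\}
$$
show that $\hat q$ satisfies (\ref{constr}) at the other windows, and also at $W_j$ if $N\ge2$. If $N=1$ they give $P(\tau_j^-)\le2\pi(j-1)\le P(\tau_j^+)$. This is enough, because $U(-r/\nu)\le1$ and $U(r/\nu)\ge2\pi-1$.

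Integrating the cross term $\dot P\dot U$ by parts, we get
$$
\cA(\hat q)\le\cA(q)-\cA(u_k)+\cA(U(\cdot-t_*))+CLe^{-cL}.
$$
Since $F(x(t_*))\le F_+(3\rho)$, lemma \ref{kink}-$(ii)$, (\ref{costly}) and (\ref{margins}) give $\cA(\hat q)\le\cA(q)-\gamma\mu$, a contradiction.

\smallskip
{\it Step 5: proof of (\ref{up1}).}
By steps 3 and 4, $q$ solves (\ref{pend}) on $\R$ and (\ref{crit}) holds. So $q$ gives the required heteroclinic orbit. By (\ref{half}),
$$
T_d\le\tau_M^+-\tau_1^-\le CM(\nu^{-1}+L)\le CMN_*L .
$$
The choice $N=N_*$, $M=\lceil k_*/N_*\rceil$ yields $T_d\le C(k_*+N_*)L$. This is (\ref{up1}). If $k_*>N_*$ it also gives (\ref{up2}).

\smallskip
{\it Step 6: proof of (\ref{up2}) when $k_*\le N_*$.}
Take $M=1$ and $N=k_*$. For the perturbation (\ref{cos}), the function $G(t)=f_0(x(t))$ satisfies $\ddot G\ge c\nu^2$ on $|t|\le2r/\nu$. Let $t_0$ be its minimum point on this interval.

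Let $[t',t'']\subset W_1$ be an interval of length $2L'\ge20$ on which $|q|_*\le1$, with equality at both ends. By symmetry we may assume that its right half lies to the right of $t_0$. Let $t_c=t''-L'/2$, and let $\tau\in[1,2]$ be a multiple of the fast period $2\pi\sqrt\e$. Define $\hat q(t)=q(t)$ for $t\le t_c-1$ and $\hat q(t)=q(t+\tau)$ for $t\ge t_c$, and interpolate linearly. By (\ref{half}), $\hat q$ is admissible. The shift leaves $\cos\vphi_1$ unchanged, so lemma \ref{decay} gives
$$
0\le\cA(\hat q)-\cA(q)\le Ce^{-cL'}-\mu\int_{t_c+\tau}^\infty V(q)\big(G(t)-G(t-\tau)\big)dt .
$$
In this integral $G(t)-G(t-\tau)\ge c\nu^2$ as long as $t\le2r/\nu$. By lemma \ref{decay}, $\int_{t''-1}^{t''}V\ge c$ and $\int_{2r/\nu}^\infty V\le Ce^{-c/\nu}$. Hence $e^{-cL'}\ge c\mu\nu^2$, that is $L'\le C\ln(1/\mu\e)$. Together with (\ref{cover}) this gives $T_d\le Ck_*\ln(1/\mu\e)$.
\end{proof}

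\section{The stability theorem}

We now show that (\ref{up2}) is optimal. Put $\Lambda=\ln(1/\mu\e)$ and
$$
E=\frac{p^2}2-\bar w\,V(q),\qquad\bar w(t)=1+\mu f_0(x(t)).
$$

\begin{lemma}\label{conf}
There is $c_0>0$ such that, for any $R>0$ and all $\e\le\e_0(R)$, every heteroclinic orbit with $T_d\le R\Lambda/\mu$ satisfies $|E|\le(\mu\e)^{c_0}$ at all times.
\end{lemma}

\begin{proof}
Let $Y=p\sin q$.

{\it The case $\mu\ge\e$.} We have $E(-\infty)=0$ and
$$
\dot E=-\mu\nu(\beta\cdot\nabla f_0)V+\mu(f-f_0)Y,\qquad |Y|+|\dot Y|\le C(V+p^2).
$$
As long as $|E|\le1$, $p$ is bounded. Lemmas \ref{decay} and \ref{fast} then give $|E|\le C\mu(\nu+\sqrt\e)(1+T_d)$. Since $\Lambda\le2|\ln\e|$, the claim follows by continuity.

{\it The case $\mu<\e$.} Let $E_0=p^2/2-V$, so that $\dot E_0=\mu fY$, and let $h_0=\mu^{1/20}$. By lemma \ref{decay}, $|E_0|\le\mu$ outside an interval of length $o(\mu^{-11/10})$. We show that $E_0$ needs a time at least $\mu^{-11/10}/9$ to cross either of the intervals ${\cal I}=\pm[h_0,2h_0]$. Then $|E|\le2h_0+C\mu$, which proves the lemma.

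Let $X^t$ be the flow of $E_0$. Its orbits of small energy $h$ have period $P(h)=j\ln(32/|h|)+o(1)$, with $|P'(h)|\sim j/|h|$, where $j=1$ for $h>0$ and $j=2$ for $h<0$. So the frequency $\varpi=2\pi/P$ satisfies $1\le|\varpi'|\le1/h_0$ on ${\cal I}$. By Gronwall's inequality, $\|DX^t\|\le e^P\le Ch_0^{-2}$ for $0\le t\le P$. The monodromy matrix has determinant $1$ and fixes the vector field, so it is unipotent. Hence $\|DX^t\|\le Ch_0^{-4}(1+t)$ for all $t\ge0$.

With $\delta=\mu^{1/4}$, define on $\{E_0\in{\cal I}\}$
$$
\chi(q,p,\vphi)=\int_0^\infty e^{-\delta t}f(\vphi+\om t)\,Y(X^t(q,p))\,dt,\qquad\widetilde E=E_0+\mu\chi .
$$
Then $|\chi|\le C/\delta$ and $|\partial_p\chi|\le Ch_0^{-4}\delta^{-2}$. The derivative of $\chi$ along the unperturbed flow is $\delta\chi-fY$. Therefore, along the true flow,
$$
\frac{d\widetilde E}{dt}=\mu\delta\chi+\mu^2f\sin q\;\partial_p\chi=\mu\delta\chi+O(\mu^{13/10}).
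$$
The function $Y(X^t)=\frac d{dt}V(X^t)$ has zero mean. Two integrations by parts bound its $l$-th Fourier coefficient by $C|\ln\mu|^2/l^2$. If $\hat f_k$ are the Fourier coefficients of $f$, it follows that $|\chi|\le\Psi(E_0)$, where
$$
\Psi(h)=C|\ln\mu|^2\sum_{k\in\Z^n}\sum_{l\ne0}\frac{|\hat f_k|}{l^2\,\big(\delta+|\varpi(h)+k\cdot\om/l|\big)} .
$$
Taking $\varpi$ as the variable of integration, we find $\int_{\cal I}\Psi\le C|\ln\mu|^3$ for every $\om$.

When $E_0$ and $\widetilde E$ lie in ${\cal I}$, we have $|\varpi(\widetilde E)-\varpi(E_0)|\le C\mu^{3/4}/h_0\le\delta$. Hence $\Psi(E_0)\le2\Psi(\widetilde E)$. Thus $|d\widetilde E/dt|\le\psi(\widetilde E)$, where $\psi=2\mu\delta\Psi+C\mu^{13/10}$ and $\int_{\cal I}\psi\le\mu^{6/5}$. While $E_0$ crosses ${\cal I}$, $\widetilde E$ crosses its middle third ${\cal I}'$. By the Cauchy--Schwarz inequality this takes a time at least
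$$
\int_{{\cal I}'}\frac{dh}{\psi(h)}\ge\frac{(h_0/3)^2}{\mu^{6/5}}=\frac{\mu^{-11/10}}9 . \qedhere
$$
\end{proof}

\begin{theorem}\label{stab}
Let $f\in C^\infty(\T^n)$. There is $c>0$ such that, for any $R>0$ and all $\e\le\e_0(R)$, $0<\mu\le\mu_*$, $|\beta|=1$ and $0<|v|\le R$,
$$
T(v)\ge\Big(c\,\frac{|v|}\mu-1\Big)\ln\frac1{\mu\e}.
$$
\end{theorem}

\begin{proof}
It suffices to consider orbits with $T_d\le R\Lambda/\mu$. For them lemmas \ref{conf}, \ref{count}-$(i)$ and \ref{decay} give $|v|\le C\mu\int_\R V\le C\mu(1+T_d/\Lambda)$.
\end{proof}

Theorems \ref{shadow} and \ref{stab} together give our first main result.

\begin{theorem}\label{main}
Let $f=\sum_{j=1}^n\cos\vphi_j$, $n\ge3$, $a>0$ and $0<\mu_*<1/n$. There are $\e_0,C>0$ such that, for all $0<\e\le\e_0$, $0<\mu\le\mu_*$, $|\beta|=1$ and $v\in\beta^\perp\setminus\{0\}$, the tori ${\cal T}_{I_0}$ and ${\cal T}_{I_0+(0,v)}$ are connected by a heteroclinic orbit and (\ref{up2}) holds. Moreover, for any $R>0$, the two-sided estimate (\ref{new1}) holds whenever $C\mu\le|v|\le R$ and $\e\le\e_0(R)$.
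\end{theorem}

\section{The asymptotic diffusion time}

From now on $f$ is given by (\ref{cos}), so that $f_0(x)=\sum_j\cos x_j$. We fix $\beta$, $v$ and $b>0$, put $\mu=\e^b$, and let $\e\to0$. We call $\beta$ {\it nonresonant} if $k\cdot\beta\ne0$ for all $k\in\Z^{n-1}\setminus\{0\}$.

For $x\in\T^{n-1}$ let $g_x(s)=f_0(x+\beta s)$. A bounded open interval $J$ is {\it balanced} for $x$ if $g_x$ takes the same value at its two ends. Its {\it drift} is
$$
Z(J)=\int_J\nabla f_0(x+\beta s)\,ds\in\beta^\perp .
$$
A {\it family} is a finite, possibly empty, set of disjoint balanced intervals. Its drift $Z$ is the sum of their drifts. For $\xi\in\beta^\perp$, let $\phi_S(x,\xi)$ be the supremum of $\xi\cdot Z$ over the families contained in $(0,S)$. For nonresonant $\beta$ we define
\begin{equation}\label{norm}
\Phi(\xi)=\sup_{S>0}\frac{\langle\phi_S(\cdot,\xi)\rangle}S,\qquad
\|v\|_\beta=\sup_{\xi\in\beta^\perp\setminus\{0\}}\frac{\xi\cdot v}{\Phi(\xi)},
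\end{equation}
where $\langle\cdot\rangle$ is the mean over $\T^{n-1}$. The function $\Phi$ is finite, convex and positively homogeneous, and it is even because $f_0$ is even. Lemma \ref{steer} shows that $\Phi(\xi)>0$ for $\xi\ne0$. So $\Phi$ and $\|\cdot\|_\beta$ are dual norms on $\beta^\perp$.

\begin{theorem}\label{asym}
Let $f=\sum_{j=1}^n\cos\vphi_j$, $\mu=\e^b$ and $v\in\beta^\perp\setminus\{0\}$. As $\e\to0$:
\begin{itemize}
\item[$(i)$] if $b<a$, then $\displaystyle T(v)=(1+o(1))\frac{|v|_\infty}{4\mu}\ln\frac\mu{\e^{2a}}$;
\item[$(ii)$] if $b\ge a$ and $\beta$ is nonresonant, then $\displaystyle T(v)=(1+o(1))\frac{\|v\|_\beta}{4\mu}\ln\frac1\mu$.
\end{itemize}
\end{theorem}

\begin{remark}
Each turn changes $I_2$ by about $4\mu\nabla f_0(x)$. In case $(i)$ the drift is over before the slow angles have moved appreciably. In case $(ii)$ they wind many times around the torus. The pendulum can then start turning at any moment, but it can come back to rest only when $f_0$ has returned to its initial value. This is why balanced intervals appear.
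\end{remark}

\begin{remark}
Let $\xi=\Pi e_j$, where $e_j$ is a coordinate vector. Then $\xi\cdot Z=Z_j\le\int_0^S\max\{0,-\sin(x_j+\beta_js)\}\,ds$, so $\Phi(\xi)\le1/\pi$. Hence $\|v\|_\beta\ge\pi|v|_\infty$, and the constant jumps by a factor at least $\pi$ at $b=a$.
\end{remark}

We treat both cases with the notation
$$
e^{-D}=\min\Big\{\mu,\frac{\nu^2}\mu\Big\},\qquad S_\e=\frac{\nu D}{4\mu}.
$$
Thus $D$ is a fixed positive multiple of $|\ln\e|$. We have $S_\e\to0$ in case $(i)$ and $S_\e\to\infty$ in case $(ii)$. The theorem says that $\nu T(v)/S_\e$ tends to $|v|_\infty$ and to $\|v\|_\beta$ respectively. In this section we prove the lower bounds.

The first lemma is the classical averaging of one fast phase, see \cite{AKN}.

\begin{lemma}\label{aver}
For $|p|\le4$ and $1/2\le\bar w\le2$ there is a function $K=E+\mu\sqrt\e\,K_1(q,p,\vphi_1,\bar w)$, where $K_1$ is bounded in $C^3$ and vanishes to second order at $q=p=0$, such that along the solutions
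\begin{equation}\label{Kdot}
\dot K=-\mu\nu\,g_{A_2}'(\nu t)\Big(V+O\big(\mu\sqrt\e\,(V+p^2)\big)\Big)+O\big(\mu^3\nu^3(V+p^2)\big).
\end{equation}
\end{lemma}

\begin{proof}
Regard $\bar w$ as a parameter. Suppose that the Hamiltonian of the pendulum has the form $\bar H(q,p)+\mu\e^{j/2}P(q,p,\vphi_1)$, with $P$ of zero mean in $\vphi_1$. This is true for $j=0$, with $\bar H=E$. Let $\chi$ be the primitive of $P$ in $\vphi_1$ with zero mean. The time-one map of $\mu\e^{(j+1)/2}\chi$ removes the term $\mu\e^{j/2}P$ and leaves terms $O(\mu\e^{(j+1)/2})$. Adding their mean to $\bar H$, we obtain the same form with $j+1$.

All these functions have bounded derivatives, also in $\bar w$. They vanish to second order at $q=p=0$, since Poisson brackets preserve this property. We stop when $\e^{j/2}\le\mu^3\nu^3$, and let $K$ be $\bar H$ written in the original variables. When $\bar w$ depends on time, $\dot K$ has the additional term $\dot{\bar w}\,\partial_{\bar w}K$, which is the first term of (\ref{Kdot}).
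\end{proof}

Note that $K$ has the form required in lemma \ref{count}, with $w_1,w_2\to1$.

If $\beta$ is nonresonant, the numbers $|\beta_j|$ are distinct and nonzero. So every $g_x$ is analytic and nonconstant. Also, the integral of $\nabla f_0(x+\beta s)$ over any interval is bounded by a constant $B$.

\begin{lemma}\label{closure}
Let $\beta$ be nonresonant and $|\xi|=1$.
\begin{itemize}
\item[$(i)$] Let $\varrho\in L^\infty(0,S)$ and let $u$ be Lipschitz, with $u'=-\varrho g_x'$ and $\varrho=1$ a.e.\ on $\{u\ne0\}$. Then
$$
\int_0^S\varrho\;\xi\cdot\nabla f_0(x+\beta s)\,ds\le\phi_S(x,\xi)+2B .
$$
The term $2B$ can be omitted if $u(0)=u(S)=0$.
\item[$(ii)$] In the definition of $\phi_S$ it suffices to use intervals with disjoint closures contained in $(0,S)$, such that $g_x'\ne0$ at the ends and $g_x$ does not take its boundary value inside.
\item[$(iii)$] The function $\phi_S(\cdot,\xi)$ is continuous.
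\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ Almost everywhere on $\{u=0\}$ we have $u'=0$ and $g_x'\ne0$. So $\varrho$ is the indicator function of $\{u\ne0\}$. A component of this set at both ends of which $u$ vanishes is balanced. It contains a zero of $g_x'$, so there are finitely many such components. There are at most two others.

$(ii)$ Replace a balanced interval $J$ with boundary value $c$ by the components of $J\cap\{|g_x-c|>\delta\}$, where $c\pm\delta$ are regular values of $g_x$. Then let $\delta\to0$.

$(iii)$ The families in $(ii)$ persist under small changes of $x$, which gives lower semicontinuity. For upper semicontinuity let $x_k\to x$, and let $\varrho_k$ be the indicator function of the union of a family for $x_k$. Then $u_k(s)=-\int_0^s\varrho_kg_{x_k}'$ vanishes outside this union. Along a subsequence $\varrho_k\to\varrho$ weakly$^*$ and $u_k\to u$ uniformly, and $(i)$ applies with $u(0)=u(S)=0$.
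\end{proof}

\begin{proof}[Proof of the lower bounds in theorem \ref{asym}]
By theorem \ref{main} we need only consider orbits with $cS_\e\le\nu T_d\le CS_\e$. By lemma \ref{conf} they satisfy $|p|\le3$ and $|K|\le\e^c$.

\smallskip
{\it Case $(i)$.} Enlarge the transit interval by $O(D)$ to an interval $J$ at whose ends $|K|\le\mu^3\nu^3$. Then $|J|\le CD/\mu$, and (\ref{pend}) gives
\begin{equation}\label{vinf}
|v|_\infty\le\mu\int_JV+O(\mu).
\end{equation}
On $J$ we have $g_{A_2}'(\nu t)=\gamma+O(S_\e)$ for some number $\gamma$. Integrating (\ref{Kdot}) over $J$ and dividing by $\mu\nu$, we get
$$
\gamma\Big(\int_JV+o(1)\Big)=O(S_\e D/\mu).
$$
By (\ref{vinf}), $\gamma=O(DS_\e)$. A second use of (\ref{Kdot}) gives $|K|\le CD^3\nu^2/\mu=CD^3e^{-D}$ on $J$. Lemma \ref{count}-$(ii)$ and (\ref{vinf}) now yield $|v|_\infty\le4\mu T_d/D+o(1)$, as required.

\smallskip
{\it Case $(ii)$.} Fix a unit vector $\xi\in\beta^\perp$. Fix $S$ such that the translation of $\T^{n-1}$ by $S\beta$ is uniquely ergodic; this excludes only countably many values. We claim that, uniformly in $t_0$ and in the orbit,
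\begin{equation}\label{window}
S_\e\,\xi\cdot\big(I_2(t_0+S/\nu)-I_2(t_0)\big)\le\phi_S(x(t_0),\xi)+C_3+o(1),
\end{equation}
with $C_3$ independent of $S$. For $0\le s\le S$ put
$$
\varrho_\e(s)=\frac D4V\big(q(t_0+s/\nu)\big),\qquad u_\e(s)=\frac D{4\mu}K(t_0+s/\nu).
$$
The left hand side of (\ref{window}) equals $\int_0^S\varrho_\e\,\xi\cdot\nabla f_0(x(t_0)+\beta s)\,ds$.

By lemma \ref{count}-$(i)$, $\int_J\varrho_\e\le C(|J|+\nu D)$ for every interval $J\subset[0,S]$. So any sequence of orbits and times, with $\e\to0$, has a subsequence along which $x(t_0)\to x$ and $\varrho_\e\,ds\to\varrho\,ds$ weakly, with $0\le\varrho\le C$. By (\ref{Kdot}), $u_\e(s)-u_\e(0)\to-\int_0^s\varrho g_x'$ uniformly. Along a further subsequence one of the following holds.
\begin{itemize}
\item $u_\e$ converges uniformly to a function $u$. On a compact interval where $u\ne0$, $|K|$ is of order $\mu/D$, so $\varrho=1$ there by lemma \ref{count}-$(iii)$. Lemma \ref{closure} gives (\ref{window}).
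\item $|u_\e(0)|\to\infty$. Then $K=K(t_0)(1+o(1))$ on the whole interval, so $\varrho$ is constant by lemma \ref{count}-$(iii)$. The left hand side of (\ref{window}) is at most $CB+o(1)$, while $\phi_S\ge0$.
\end{itemize}
This proves the claim.

We cover the transit interval by $\lceil\nu T_d/S\rceil$ consecutive intervals of length $S/\nu$ and add the inequalities (\ref{window}). The number of intervals tends to infinity. By unique ergodicity and the continuity of $\phi_S$,
$$
\xi\cdot v\le\frac{\nu T_d}{S_\e}\Big(\Phi(\xi)+\frac{C_3}S\Big)+o(1).
$$
We let $\e\to0$, then $S\to\infty$, and finally take the supremum over $\xi$.
\end{proof}

\section{The fastest orbits}

It remains to construct orbits which attain these bounds. The pendulum will rotate on some balanced intervals and librate on others, so we look for saddle points of the action. We first choose the intervals.

Let $J$ be balanced for $x$, with length $l$, and let $\bar g$ be the boundary value of $g_x$. We say that $J$ is {\it $\kappa$-regular} if
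$$
|g_x(s)-\bar g|\ge\kappa\,l\,\dist(s,\partial J)\qquad\text{for all }s\in J .
$$
We call it a {\it well} if $g_x<\bar g$ on $J$, and a {\it hill} otherwise. A family is $\kappa$-regular if its intervals are $\kappa$-regular, have lengths in $[\kappa,1/\kappa]$, and are at least $\kappa$ apart. Each family in lemma \ref{closure}-$(ii)$ is regular for some $\kappa$.

Regular intervals persist when $x$ moves. Put $G_J(X)=\int_Jf_0(X+\beta s)\,ds$. Then $G_J/l$ has bounded derivatives, $\partial_\beta G_J(x)=0$, and $|\partial_\beta^2G_J(x)|\ge2\kappa l$. By the implicit function theorem, for small $y$ there is a shift $c_J(y)=O(|y|)$ such that $J(y)=J+c_J(y)$ is balanced for $x+y$. The difference $g_{x+y}(s+c_J(y))-g_x(s)$ has equal values at the ends of $J$ and second derivative $O(|y|)$. So $J(y)$ is $\kappa/2$-regular.

For $y\in\beta^\perp$, the drift of $J(y)$ is the gradient of $y\mapsto G_J(x+y+\beta c_J(y))$. Hence
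\begin{equation}\label{Zy}
Z(J(y))=Z(J)+Q(J)y+O(l|y|^2),
\end{equation}
where $Q(J)$ is a symmetric operator on $\beta^\perp$. All these bounds depend only on $\kappa$. If $D^2f_0\ge c>0$ on the segment $x+\beta J$, then a balanced $J$ is a $c/4$-regular well and $Q(J)\ge cl$.

\begin{lemma}\label{steer}
Let $\beta$ be nonresonant. Then $\Phi(\xi)>0$ for $\xi\ne0$. If $z\in\beta^\perp$ and $\|z\|_\beta<1$, there is $\kappa>0$ such that, for all $x$ and all $S\ge1$, the interval $(0,S)$ contains a $\kappa$-regular family with drift $Sz+O(\sqrt S)$. For $z=0$ we can require in addition that $\sum Q(J)\ge cS-C$.
\end{lemma}

\begin{proof}
Let $\xi\in\beta^\perp$ be a unit vector and let $J=(-1/2,1/2)$. Then $G_J$ has a nondegenerate minimum at $(\pi,\dots,\pi)$. So there is a nearby point $X$ at which $\nabla G_J$ is a positive multiple of $\xi$. For this point $J$ is a regular well, with $\xi\cdot Z(J)>0$ and $Q(J)>0$. By lemma \ref{closure}-$(iii)$, $\Phi(\xi)>0$.

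We claim that for every $(x,\xi)$ there are $S'\ge1$ and a regular family, compactly contained in $(0,S')$, with
\begin{equation}\label{push}
\xi\cdot(Z-S'z)>0 .
\end{equation}
Suppose first $z=0$. The half-line $x+\beta s$, $s\ge1$, passes arbitrarily close to $X$. So a single well with $Q>0$ will do. For general $z$ we have $\xi\cdot z<\Phi(\xi)$, and hence $\langle\phi_{S_0}(\cdot,\xi)\rangle>S_0\,\xi\cdot z$ for some $S_0$. Since $\phi_S$ is nondecreasing in $S$, we may assume that the translation by $S_0\beta$ is uniquely ergodic. Then for large $k$
$$
\phi_{kS_0}(x,\xi)\ge\sum_{i=0}^{k-1}\phi_{S_0}(x+iS_0\beta,\xi)>kS_0\,\xi\cdot z ,
$$
and lemma \ref{closure}-$(ii)$ proves the claim.

Property (\ref{push}) persists near $(x,\xi)$. By compactness we obtain uniform bounds for $S'$, for $\kappa$, for the distance of the family from $0$ and $S'$, and, when $z=0$, for the positivity of $Q$.

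We now juxtapose such blocks, following the rule of Blackwell \cite{Bl}. If $e$ is the sum of the errors $Z-S'z$ of the blocks already chosen, we choose the next one with $\xi=-e/|e|$ (any $\xi$ if $e=0$). By (\ref{push}), $|e|^2$ grows by at most $C$ at each step. We stop before the total length exceeds $S$. The number of blocks is then between $cS-1$ and $S$, and the lemma follows.
\end{proof}

Our orbits are made of the following pieces. For rotations compare \cite{BB2}.

\begin{lemma}\label{piece}
Let $1/2\le\alpha<1$ and $\varsigma,\varsigma'\in\{\pm1\}$. For small $\mu$ and large $d$, equation (\ref{pend}) has a solution on $[0,d]$ with $q(0)=-\varsigma\pi$ and $q(d)=\varsigma'\pi$, smooth in $(A,d)$, such that
$$
|q-\bar q|+|\dot q-\dot{\bar q}|\le C(\mu+e^{-d})\big(e^{-\alpha t}+e^{-\alpha(d-t)}\big),
$$
where $\bar q(t)=\varsigma(q_0(t)-2\pi)+\varsigma'q_0(t-d)$. The same holds on a half-line, with a single term in $\bar q$ and in the weight, and without $e^{-d}$.
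\end{lemma}

\begin{proof}
Recall that $\cos q_0=1-2\cosh^{-2}t$. The function $\psi(t)=e^{-\alpha t}(\alpha+\tanh t)$ is comparable to $e^{-\alpha t}$ for $t\ge0$, and it satisfies $-\ddot\psi+(\cos q_0)\psi=(1-\alpha^2)\psi$. Let ${\cal L}=-\partial_t^2+\cos\bar q$ and $\Psi(t)=\psi(t)+\psi(d-t)$. For large $d$,
$$
{\cal L}\Psi=(1-\alpha^2)\Psi+O(e^{-\alpha d})\ge\tfrac12(1-\alpha^2)\Psi .
$$
By the maximum principle, the Dirichlet problem for ${\cal L}$ has a uniformly bounded inverse in the norm $\|u\|=\sup|u|/\Psi$. The function $u=q-\bar q$ must have boundary values $O(e^{-d})$ and solve
$$
{\cal L}u=\ddot{\bar q}-w\sin(\bar q+u)+(\cos\bar q)u .
$$
At $u=0$ the right hand side has norm $O(\mu+e^{-d})$, because $|\sin(s+s')-\sin s-\sin s'|\le C|ss'|(|s|+|s'|)$. On a ball of radius $r$ its Lipschitz constant is $O(\mu+r)$. The contraction principle gives $u$, the implicit function theorem gives smoothness, and interpolation bounds $\dot u$. On a half-line we use $\psi$ in place of $\Psi$.
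\end{proof}

Critical points will be found with a standard form of the Wa\.zewski principle.

\begin{lemma}\label{box}
Let $\cF$ be smooth near ${\cal B}\times\T$, where ${\cal B}$ is a product of compact intervals. Assume that, for each coordinate of ${\cal B}$, the corresponding partial derivative of $\cF$ is positive on one of the two faces and negative on the other. Then $\cF$ has a critical point in ${\cal B}\times\T$.
\end{lemma}

\begin{proof}
Write ${\cal B}={\cal B}_+\times{\cal B}_-$, where $\nabla\cF$ points outwards on the faces of ${\cal B}_+$ and inwards on those of ${\cal B}_-$. If there is no critical point, every orbit of $\nabla\cF$ leaves through $\partial{\cal B}_+\times{\cal B}_-\times\T$. In particular ${\cal B}_+$ has positive dimension. By transversality the exit point is a continuous function of the initial point. This yields a retraction of ${\cal B}_+$ onto its boundary, which is impossible.
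\end{proof}

\begin{lemma}\label{real}
Let $\kappa,\lambda>0$ be fixed. Assume that for every small $\e$ we have a point $x^0$ and finitely many intervals $J_m$, $\kappa$-regular for $x^0$ and at least $\kappa$ apart. Assume that their lengths $l_m$ are of order $\min\{1,S_\e\}$, that they lie in an interval of length $\lambda S_\e$, and that
\begin{itemize}
\item[$(i)$] $\sum_mZ(J_m)=S_\e(v+o(1))$;
\item[$(ii)$] every eigenvalue of $Q=\sum_mQ(J_m)$ has modulus at least $\kappa S_\e$.
\end{itemize}
Then $\nu T(v)\le(\lambda+o(1))S_\e$.
\end{lemma}

\begin{proof}
{\it The reduced functional.} To each interval $J=J_m$, of length $l$, we attach a cluster of times $\theta_{-N}<\dots<\theta_N$, where $N=\lfloor l/(2\nu D)\rfloor$. We omit the index $m$ when possible. In both cases of theorem \ref{asym},
\begin{equation}\label{scales}
N\to\infty,\qquad N\le C/\mu,\qquad\mu l^2=e^{-D+O(\ln D)} .
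\end{equation}
To each time we attach a sign $\varsigma_i$. The signs are constant in a well and alternate in a hill.

Fix $\alpha$ so close to $1$ that $\mu e^{3(1-\alpha)D/2}\to0$. We join consecutive times by the solutions of lemma \ref{piece}, and add two half-lines at the ends. This gives a broken solution $q$, continuous mod $2\pi$, with $q(\theta_i)\equiv\pi$ and $p(\theta_i^\pm)=2\varsigma_i+o(1)$. Take $A=(A_1,x^0+y)$ with $y\in\beta^\perp$, and put $\cF=\cA_A(q)-v\cdot y$. By the first variation formula,
$$
\partial_{\theta_i}\cF=\tfrac12p(\theta_i^+)^2-\tfrac12p(\theta_i^-)^2,
$$
and the derivative of the action with respect to $A$, at fixed times, is $\mu\int V\nabla f$. So at a critical point of $\cF$ the function $q$ is a true solution and (\ref{crit}) holds.

\smallskip
{\it The box.} Let $\rho>0$ be a small constant. Below, the constants in $O(\cdot)$ do not depend on $\rho$, and $o(\cdot)$ refers to $\e\to0$ with $\rho$ fixed. Besides $A_1\in\T$ we use the following coordinates.
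\begin{itemize}
\item The components $y_j\in[-\rho,\rho]$ of $y$ in an orthonormal basis of eigenvectors of $Q$.
\item For each cluster, $\zeta=\nu\theta_0-s_0(y)\in[-\rho^2l,\rho^2l]$, where $s_0(y)$ is the midpoint of $J(y)$.
\item For each cluster, the $2N$ gaps $d=\theta_{i+1}-\theta_i$. Let $k\in\{1,\dots,N\}$ be the number of times of the cluster which the gap separates from $\theta_0$. We impose
\begin{equation}\label{gap}
\rho\le\frac{e^{-d}}{\mu\nu lk}\le\frac1\rho .
\end{equation}
\end{itemize}
By (\ref{scales}), $d=D+\ln(N/k)+O(\ln D)$. In particular $D/2\le d\le3D$. Since $\sum_k\ln(N/k)\le N$, we also have
\begin{equation}\label{times}
\nu\theta_i=s_i+\zeta+o(l),\qquad s_i:=s_0(y)+i\nu D .
\end{equation}
For small $\rho$, different clusters are therefore at least $\kappa/(2\nu)$ apart.

\smallskip
{\it The energy balance.} Let $h_i$ be the value of $K$ halfway between $\theta_i$ and the next time; on the two half-lines we take the limit value $0$. By lemma \ref{piece} and the choice of $\alpha$, at the midpoint of a gap inside a cluster
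$$
(q,p)\equiv4e^{-d/2}\big(\varsigma_{i+1}-\varsigma_i,\ \varsigma_{i+1}+\varsigma_i\big)+o(e^{-d/2}).
$$
Hence $h_i=32\,\varsigma_i\varsigma_{i+1}e^{-d}(1+o(1))$. Between two clusters, $h_i=O(e^{-c/\nu})=o(\mu\nu l)$.

Between the two midpoints adjacent to $\theta_i$ we have $V+p^2\le Ce^{-|t-\theta_i|}$ and $\int V=4+o(1)$. Write $g=g_{x^0+y}$. Since $g'$ vanishes somewhere in $J(y)$, we have $g'=O(l)$ on the cluster. Also $\nu=o(l)$. Integrating (\ref{Kdot}), we find that the jump of $K$ at $\theta_i$ equals
$$
h_i-h_{i-1}+4\mu\nu\big(g'(s_i+\zeta)+o(l)\big).
$$
This jump is $1+O(\mu\sqrt\e)$ times the jump of $p^2/2$. By (\ref{gap}) and $N\le C/\mu$, we have $\mu\sqrt\e\,h_i=o(\mu\nu l)$. Therefore
\begin{equation}\label{balance}
\partial_{\theta_i}\cF=h_i-h_{i-1}+4\mu\nu\big(g'(s_i+\zeta)+o(l)\big).
\end{equation}

\smallskip
{\it The signs on the faces.} We check the hypothesis of lemma \ref{box} for the three kinds of coordinates.
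\begin{itemize}
\item Increasing a gap $d$ moves $k$ times away from $\theta_0$. They occupy a stretch of length about $k\nu D\le l/2$ at one end of $J(y)$. In a well, regularity shows that the mean of $g'$ over this stretch is at least $\kappa l/2$ at the right end and at most $-\kappa l/2$ at the left end. Adding the corresponding equations (\ref{balance}), we get at both ends
$$
\partial_d\cF=-32e^{-d}(1+o(1))+4\mu\nu lk\,\gamma,\qquad\kappa/4\le\gamma\le C .
$$
In a hill both terms change sign. For small $\rho$, $\partial_d\cF$ thus has opposite signs on the two faces of (\ref{gap}).
\item Adding (\ref{balance}) over a whole cluster, we get
$$
S_\e\,\partial_\zeta\cF=\int_{J(y)}g'(s+\zeta)\,ds+o(l^2)=\zeta\int_{J(y)}g''\,ds+O(l\zeta^2)+o(l^2).
$$
By regularity, $\int_{J(y)}g''$ has a fixed sign and modulus at least $\kappa l$. So $\partial_\zeta\cF$ has opposite signs at $\zeta=\pm\rho^2l$. On the whole box, $S_\e\partial_\zeta\cF=O(\rho^2l)+o(l)$.
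\item Finally, (\ref{times}), (\ref{Zy}) and hypothesis $(i)$ give
\begin{align*}
\nabla_y\cF&=\mu\,\Pi\int_\R V\nabla f_0\,dt+\sum_m\partial_{\zeta_m}\cF\;\nabla c_{J_m}(y)-v\\
&=\frac1{S_\e}\sum_m\Big(Z(J_m(y))+O(\rho^2l_m)+o(l_m)\Big)-v
=\frac{Qy}{S_\e}+O(\rho^2)+o(1).
\end{align*}
By hypothesis $(ii)$, $\partial_{y_j}\cF$ has opposite signs at $y_j=\pm\rho$.
\end{itemize}
Lemma \ref{box} gives a critical point, and so a heteroclinic orbit. Its diffusion time is the distance between its first and last times $\theta_i$, up to $O(1)$. If $S_\e\to0$ there is only one cluster. If $S_\e\to\infty$ the shifts $c_J(y)+\zeta$ are $o(S_\e)$. In both cases (\ref{times}) gives $\nu T_d\le(\lambda+o(1))S_\e$.
\end{proof}

\begin{proof}[Proof of the upper bounds in theorem \ref{asym}]
Fix $\eta>0$.

\smallskip
{\it Case $(i)$.} Let $\lambda=|v|_\infty+\eta$, $l=\lambda S_\e$ and $J=(-l/2,l/2)$. The $j$-th component of $\nabla G_J(x)/l$ is $-\sin x_j$ times a number which tends to $1$. Since $|v|_\infty<\lambda$, we can solve $\nabla G_J(x^0)=S_\e v$ with $\cos x_j^0\le-c<0$ for all $j$. The interval $J$ is balanced because $v\perp\beta$, and $D^2f_0\ge c/2$ on $x^0+\beta J$. So lemma \ref{real} applies to this single well.

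\smallskip
{\it Case $(ii)$.} Let $\lambda_0=\|v\|_\beta+\eta$ and $x^0=0$. Lemma \ref{steer}, with $z=v/\lambda_0$, gives a uniformly regular family in $(0,\lambda_0S_\e)$ with drift $S_\e(v+o(1))$.

To obtain hypothesis $(ii)$ of lemma \ref{real} we append $k$ further families, where $0\le k\le n-2$. We take them from lemma \ref{steer} with $z=0$, in consecutive intervals of length $\eta S_\e$ separated by unit gaps. Each of them changes the drift by $o(S_\e)$. Each raises every ordered eigenvalue of $Q$ by at least $2c_3S_\e$, for some $c_3=c_3(\eta)>0$. So each of the $n-2$ eigenvalues lies in $(-c_3S_\e,c_3S_\e)$ for at most one value of $k$. Since there are $n-1$ values of $k$, for one of them no eigenvalue does. Lemma \ref{real} then applies with $\lambda=\|v\|_\beta+n\eta$.

\smallskip
In both cases we conclude by letting $\eta\to0$.
\end{proof}

\end{document}
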